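\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\XX{{\mathbf X}}
\def\EE{{\mathbf E}}
\def\Int{\operatorname{Int}}
\def\sr{\operatorname{sr}}
\def\Um{\operatorname{Um}}
\def\SL{\operatorname{SL}}
\def\El{\operatorname{E}}
\def\KK{\operatorname{K}}
\def\SK{\operatorname{SK}}
\def\rad{\operatorname{rad}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\JJ{{\mathcal J}}
\def\HH{{\mathcal H}}
\def\mm{{\mathfrak m}}
\def\ppp{{\mathfrak p}}
\def\PPP{{\mathfrak P}}

\begin{document}

\title[Stable rank of integer-valued polynomial rings]{Integer-valued polynomial rings, stable rank, and projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ring of integer-valued polynomials on any number ring has Bass stable rank two, a result announced by Frisch in the case of $\ZZ$. More generally, by combining $t$-closure and associated primes with a patching argument, we show that if $D$ is a Krull domain, a TV PVMD, or a one dimensional Noetherian domain, then $\Int(D^n)$ has the same stable rank as an ordinary polynomial ring over an explicit overring of $D$. We also solve the analogue of Serre's problem for $\Int(D^n)$ over any Dedekind domain, and we compute the algebraic $K$-groups of this ring when the residue fields of $D$ are finite.
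\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

Let $D$ be an integral domain with quotient field $K$, let $\XX = \{X_1, \ldots, X_n\}$ with $n \geq 1$, and let $\EE$ be a nonempty subset of $D^n$. The polynomials in $K[\XX]$ that map $\EE$ into $D$ form a ring $\Int(\EE,D)$, and
$$D[\XX] \subset \Int(\EE,D) \subset K[\XX].$$
This ring is denoted $\Int(D^n)$ when $\EE = D^n$, and $\Int(D)$ when in addition $n = 1$. A recurring question is which of the two polynomial rings it resembles. We take up that question for the stable rank and for projective modules.

A row of elements of a commutative ring $A$ is {\it unimodular} if its entries generate $A$. A unimodular row $(a_1, \ldots, a_m, h)$ is {\it reducible} if $(a_1 + h\lambda_1, \ldots, a_m + h\lambda_m)$ is unimodular for some $\lambda_i \in A$. The {\it stable rank} $\sr(A)$ is the least $m \geq 1$ such that all unimodular rows of length $m+1$ are reducible. Since the work of Bass \cite{bas} it has been the basic invariant governing cancellation of modules and stability of linear groups.

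One has $\sr(\QQ[X]) = 2$, whereas $\sr(\ZZ[X]) = 3$ by a theorem of Grunewald, Mennicke, and Vaserstein \cite{gmv,guy}. If $D$ is the ring of integers of a number field, then $\Int(D)$ is a non-Noetherian Pr\"ufer domain of dimension two, and Heitmann's bound \cite{hei} leaves $2$ and $3$ as the possible values of its stable rank. The problem of deciding between them has been put forward by Frisch; cf.\ the list \cite{cffg}. In a preliminary report of 2020 she announced that $\sr(\Int(\ZZ)) = 2$ \cite{fri}. We know of no published proof, and of no determination of the stable rank for any other number ring or in more than one variable. The following theorem settles the problem for all number rings.

\begin{theorem}\label{thmA}
Let $D$ be a one dimensional Noetherian domain with finite residue fields, and let $R = \Int(\EE,D)$, where $\emptyset \neq \EE \subset D^n$.
\begin{enumerate}
\item[(a)] $\sr(R) = \sr(K[X_1, \ldots, X_n])$. In particular, $\sr(R) = 2$ if $n = 1$, and $\sr(R) = n+1$ if $K$ embeds in $\RR$.
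\item[(b)] Every finitely generated projective $R$-module $P$ of rank $r \geq 1$ is isomorphic to $\det P \oplus R^{r-1}$, where $\det P = \bigwedge^r P$.
\end{enumerate}
\end{theorem}

For example, the row $(3, X+1, X^2+16)$ is not reducible over $\ZZ[X]$ \cite{guy}, but over $\Int(\ZZ)$ it reduces to $(3, X^3+17X+1)$. By (a) one has $\sr(\Int(\ZZ^n)) = n+1$ for all $n$. If $K$ has no real embedding and $n \geq 2$, then (a) leaves a classical question about $K[\XX]$, which we do not pursue. Statement (b) is the analogue of the Quillen--Suslin theorem. The summand $\det P$ is needed because the Picard group of $\Int(\ZZ)$ is free abelian of infinite rank \cite{ghls}. For $\Int(D)$ with $D$ Dedekind, (b) is the known Steinitz property; see \cite[Chapter VIII]{cah}.

Our starting point is the principle, developed by Elliott \cite{ell} after Cahen, Loper, and Tartarone \cite{clt}, that $\Int(D)$ differs from $D[X]$ only at the weakly associated primes of $K/D$ with finite residue field. Such primes are $t$-maximal, so over a domain of finite $t$-character only finitely many of them matter at a time. In \cite{ell} this principle is applied to local freeness and base change, which can be tested one prime at a time. The stable rank cannot be tested in that way, since all local rings have stable rank one. We show instead that the primes in question can be removed without affecting it.

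Let $\JJ(D)$ be the set of invertible ideals $J \subset D$ {\it of finite index}, meaning that $D/J$ is finite, and define the overring
$$D^\flat = \bigcup_{J \in \JJ(D)} J^{-1}.$$
Thus $D^\flat = K$ in the situation of Theorem \ref{thmA}. If $D$ is a Krull domain, then $D^\flat$ is the intersection of the $D_\ppp$ over the height one primes $\ppp$ with infinite residue field. Our main theorem is as follows.

\begin{theorem}\label{thmB}
Let $D$ be a domain of finite $t$-character in which every $t$-maximal ideal with finite residue field contains an invertible ideal of finite index. Krull domains, TV PVMD's, and Noetherian domains satisfying Serre's condition $(S_2)$ are of this kind. Let $R = \Int(D^n)$.
\begin{enumerate}
\item[(a)] $R \subset D^\flat[\XX]$, and $\sr(R) = \sr(D^\flat[\XX])$.
\item[(b)] Finitely generated projective $R$-modules $P$ and $Q$ are isomorphic if and only if there is an isomorphism $P \otimes_R D^\flat[\XX] \longrightarrow Q \otimes_R D^\flat[\XX]$ whose determinant maps $\det P$ onto $\det Q$.
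\item[(c)] If $D$ is a Dedekind domain, with arbitrary residue fields, then every finitely generated projective $R$-module $P$ of rank $r \geq 1$ is isomorphic to $\det P \oplus R^{r-1}$.
\end{enumerate}
\end{theorem}

In one variable the method gives more, and it also reaches the non-Noetherian domains $D$ for which $\Int(D)$ is Pr\"ufer.

\begin{theorem}\label{thmC}
Let $D$ be any domain such that $\Int(D)$ is a Pr\"ufer domain.
\begin{enumerate}
\item[(a)] For all $f,g,h \in \Int(D)$ there are $\lambda, \mu \in \Int(D)$ such that the ideals $(f,g,h)$ and $(f + \lambda h, g + \mu h)$ are equal. In particular, $\sr(\Int(D)) = 2$.
\item[(b)] $\Int(D)$ has the stacked bases property.
\end{enumerate}
\end{theorem}

Already for $D = \ZZ$, statement (a) strengthens both Frisch's announcement and the two-generator theorem of Gilmer and Smith \cite{gs}. Statement (b) was proved recently by Chen \cite{che} for rings of integers of number fields, in answer to a question of Chabert.

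The proofs cover the spectrum of $R = \Int(\EE,D)$ by two pieces, obtained by inverting $J \in \JJ(D)$ and by inverting $1 + JR$. The essential point is that the ring of the overlap has stable rank one, whatever the number of variables. Patching over coverings of this type goes back to Quillen \cite{qui} and Plumstead \cite{plu}, and perturbing the entries of elementary matrices is the classical route to strong approximation for $\SL_m$. Chen's proof likewise corrects a vector at finitely many primes by elementary matrices subject to a congruence condition.

Sections 1.2 and 1.3 contain preliminaries. The overlap is studied in Section 2, where we also prove the patching results. In Section 3 we deduce the three theorems and then compute the $K$-groups of $\Int(D^n)$ for a Dedekind domain $D$ with finite residue fields. That computation shows that $\SL_r(\Int(\ZZ))$ is not generated by elementary matrices for any $r \geq 3$, in contrast with both $\ZZ[X]$ and $\QQ[X]$.

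\subsection{Unimodular rows}

All rings are commutative, and $\rad(A)$ is the Jacobson radical of $A$. We write $\Um_m(A)$ for the set of unimodular rows of length $m$, on which matrices act from the right, and we set $\varepsilon = (1,0,\ldots,0)$. The elementary matrix $e_{ij}(c)$ adds $c$ times the $i$th entry of a row to the $j$th entry. These matrices generate the group $\El_m(A)$.

If $m \geq \sr(A)$, then every row in $\Um_{m+1}(A)$ is reducible \cite{vas2}. For any field $K$ one has $\sr(K[\XX]) \leq n+1$ \cite{bas}, with equality if $K$ is a subfield of $\RR$ \cite{vas2}.

\begin{lemma}\label{lower}
Any ring between $D[\XX]$ and $K[\XX]$ has stable rank at least $2$.
\end{lemma}

\begin{proof}
The row $(X_1, 1+X_1^2)$ is unimodular, and $X_1 + \lambda(1+X_1^2)$ is nonconstant for every $\lambda \in K[\XX]$.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{zerodim}
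If $A/\rad(A)$ is zero dimensional, then $\sr(A) = 1$, and every finitely generated projective $A$-module of constant rank is free.
\end{lemma}

\begin{proof}
Both properties lift from $A/\rad(A)$, so we may assume that $A$ is von Neumann regular. If $(a,b)$ is unimodular and $e$ is the idempotent generating $aA$, then $a + (1-e)b$ is a unit. The spectrum of $A$ is profinite, so a finitely generated projective module is free on each member of some finite partition into open sets. If its rank is constant, it is therefore free.
\end{proof}

We need Bass's transitivity argument in a form that allows the parameters to vary.

\begin{lemma}\label{transitive}
Let $B$ be a ring of stable rank one, and let $m \geq 2$.
\begin{enumerate}
\item[(a)] $\El_m(B)$ is transitive on $\Um_m(B)$, and $\SL_m(B) = \El_m(B)$.
\item[(b)] Let $h \in B$, and let $v_0, v_1 \in \Um_m(B)$ be congruent modulo $hB$. Then for some $k$ there are $b \in B^k$ and an $m \times m$ matrix $N(T,H)$ over $\ZZ[T_1, \ldots, T_k, H]$ such that
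$$\det(I + HN(T,H)) = 1 \quad \text{and} \quad v_1 = v_0(I + hN(b,h)).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the group generated by the $e_{j1}(c)$ and the $e_{1j}(hc)$ with $j \geq 2$ and $c \in B$. We claim that any unimodular $w \equiv \varepsilon \pmod{hB}$ lies in $\varepsilon G$. There is a linear combination $y$ of $w_2, \ldots, w_m$ such that $(w_1,y)$ is unimodular. Since $\sr(B) = 1$, we can therefore use the $e_{j1}(c)$ to make the first entry a unit $u$, and $u \equiv 1 \pmod{hB}$. The other entries are multiples of $h$, so the $e_{1j}(hc)$ carry the row to $(u,h,0,\ldots,0)$. A matrix $e_{21}(c)$ carries this to $(1,h,0,\ldots,0)$, and $e_{12}(-h)$ then carries it to $\varepsilon$. This proves the claim. The case $h = 1$ gives the first part of (a), and the second part follows by induction on $m$.

For (b), choose $\sigma \in \El_m(B)$ with $v_0\sigma = \varepsilon$. By the claim, $v_1 \sigma = \varepsilon\tau$ for some $\tau \in G$. Write $\sigma$ as a product of matrices $e_{ij}(c)$, and $\tau$ as a product of matrices $e_{j1}(c)$ and $e_{1j}(hc)$. Replace each parameter $c$ by its own indeterminate, and replace the factor $h$ in each $e_{1j}(hc)$ by $H$. We obtain $\sigma(T)$ and $\tau(T,H)$ in $\SL_m(\ZZ[T,H])$, with $\sigma(b) = \sigma$ and $\tau(b,h) = \tau$ for some $b \in B^k$. Set
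$$W(T,H) = \sigma(T)\,\tau(T,0)^{-1}\,\tau(T,H)\,\sigma(T)^{-1}.$$
Then $\det W = 1$ and $W(T,0) = I$, so $W = I + HN$ for a polynomial matrix $N$. As $\tau(T,0)$ is a product of matrices $e_{j1}(T_i)$, it fixes $\varepsilon$. Hence $v_0 W(b,h) = \varepsilon\tau\sigma^{-1} = v_1$.
\end{proof}

\subsection{$t$-ideals and ideals of finite index}

Our terminology is that of \cite[Section 1]{ell}. A nonzero ideal of $D$ is a {\it $t$-ideal} if it contains $(I^{-1})^{-1}$ for each of its nonzero finitely generated subideals $I$. The maximal proper $t$-ideals are called {\it $t$-maximal}, and $D$ has {\it finite $t$-character} if no nonzero element lies in infinitely many of them. The ideals $(aD :_D bD)$ with $a,b \in D$ and $a \neq 0$ are the {\it conductor ideals}. A prime minimal over a conductor ideal is a {\it weakly associated prime} of $K/D$, and every such prime is a $t$-ideal \cite[Section 1.2]{ell}. A {\it TV PVMD} is a Pr\"ufer $v$-multiplication domain whose $t$-ideals are all divisorial. Every Krull domain is one.

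The set $\JJ(D)$ is closed under products, since $J/JJ'$ is a finitely generated $D/J'$-module. Hence $D^\flat$ is a ring. Let us call $D$ {\it admissible} if it has finite $t$-character and each $t$-maximal ideal with finite residue field contains a member of $\JJ(D)$.

\begin{proposition}\label{examples}
TV PVMD's are admissible. So are Noetherian domains satisfying $(S_2)$, and in particular one dimensional Noetherian domains.
\end{proposition}

\begin{proof}
Let $\ppp$ be a $t$-maximal ideal with finite residue field, so that $\ppp$ is maximal. A TV PVMD has finite $t$-character and its $t$-maximal ideals are $t$-invertible, by \cite[Theorem 1.3 and Proposition 2.4]{hou} and \cite[Proposition 1.5]{ell}. In this case $\ppp\ppp^{-1}$ properly contains $\ppp$, so $\ppp \in \JJ(D)$.

In a Noetherian domain the $t$-maximal ideals are conductor ideals \cite[Proposition 1.4]{ell}, hence associated primes of principal ideals. Under $(S_2)$ they have height one, which gives finite $t$-character. For $0 \neq s \in \ppp$, the ideal $sD_\ppp \cap D$ is then $\ppp$-primary and locally principal, so it belongs to $\JJ(D)$.
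\end{proof}

The principle of \cite{clt,ell} will be used in the following form.

\begin{proposition}\label{transform}
If $D$ is admissible, then $D^\flat\Int(D^n) = D^\flat[\XX]$.
\end{proposition}

\begin{proof}
It suffices to show that any $f \in \Int(D^n)$ lies in $D^\flat[\XX]$. The nonzero ideal $I = \{d \in D : df \in D[\XX]\}$ is a finite intersection of conductor ideals. Let $\ppp \supset I$ be prime, so that $f \notin D_\ppp[\XX]$. If $D/\ppp$ were infinite, we could choose a set $Z$ of $1 + \deg f$ elements of $D$ that are distinct modulo $\ppp$, and Lagrange interpolation on $Z^n$ would give $f \in D_\ppp[\XX]$. So $D/\ppp$ is finite.

All primes containing $I$ are therefore maximal, and so each of them is minimal over one of the conductor ideals that define $I$. They are thus $t$-maximal, and by finite $t$-character they are finite in number. Choose a member of $\JJ(D)$ inside each, and let $J$ be the product. Then $J$ is finitely generated and lies in $\sqrt{I}$, so $J^k \subset I$ for some $k$. The coefficients of $f$ then lie in $J^{-k} \subset D^\flat$.
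\end{proof}

\section{Local properties and patching}

\subsection{Thin ideals}

Let $R$ be a domain and $J$ a proper invertible ideal of $R$. Inside the quotient field of $R$ we form the rings
$$R[1/J] = \bigcup_{k \geq 0} J^{-k}, \qquad R' = (1+J)^{-1}R, \qquad B = (1+J)^{-1}R[1/J].$$
This notation is in force whenever $R$ and $J$ are given. We say that $J$ is {\it thin} if $R/J$ is zero dimensional and $\sr(B) = 1$.

\begin{lemma}\label{cover}
Suppose that $R/J$ is zero dimensional.
\begin{enumerate}
\item[(a)] $\sr(R') = 1$, and finitely generated projective $R'$-modules are free. There is a $t \in J$ with $JR' = tR' \subset \rad(R')$, and $B = R'[1/t]$.
\item[(b)] $M = R[1/J]M \cap R'M$ for every $R$-submodule $M$ of a vector space over the quotient field of $R$.
\item[(c)] The sets $t^kR'$ form a base at $0$ for a ring topology on $B$, in which $R[1/J]$ is dense.
\end{enumerate}
\end{lemma}

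\begin{proof}
One has $JR' \subset \rad(R')$ and $R'/JR' = R/J$, so (a) follows from Lemma \ref{zerodim}. If $x$ lies in the intersection in (b), then the ideal $(M :_R x)$ contains a power of $J$ and an element of $1+J$, so it is $R$. In (c), the first assertion holds because $B = R'[1/t]$. An element of $B$ has the form $x/(1-j)$ with $x \in J^{-l}$ and $j \in J$. It differs from $x(1 + j + \cdots + j^{k-1}) \in R[1/J]$ by $xj^k/(1-j) \in t^{k-l}R'$.
\end{proof}

\begin{lemma}\label{criterion}
Suppose that there is a ring $A$ with $R \subset A \subset B$ such that
\begin{enumerate}
\item $A$ is integral over $R$,
\item every prime of $A$ containing $J$ is maximal, and
\item every finitely generated ideal of $A$ containing a power of $J$ is invertible.
\end{enumerate}
Then $J$ is thin.
\end{lemma}

\begin{proof}
By (1), (2), and lying over, $R/J$ is zero dimensional. Let $t$ be as in Lemma \ref{cover}. The ring $A' = (1+J)^{-1}A$ is integral over $R'$, so $t \in \rad(A')$. Moreover $A'/tA' = A/JA$ is zero dimensional. Thus Lemma \ref{zerodim} applies to $A'$, and $B = A'[1/t]$.

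Let $(f,g) \in \Um_2(B)$. After multiplying by a unit of $B$ we may assume that $f,g \in A$. The ideal $(f,g)A'$ contains some $t^k$, so it is extended from the invertible ideal $(f,g)A + J^kA$. It is therefore principal, generated by a unit $d$ of $B$. Since $(f/d,g/d) \in \Um_2(A')$ and $\sr(A') = 1$, there is a $c \in A'$ such that $(f+cg)/d$ is a unit of $A'$. Then $f + cg$ is a unit of $B$.
\end{proof}

\subsection{Thin ideals in rings of polynomials}

The next result needs no hypothesis on $D$. Its first step is the count used in the Krull--Akizuki theorem, and its third is a standard device; cf.\ \cite[Chapter IV]{cah}.

\begin{proposition}\label{intthin}
Let $D$ be any domain, let $R = \Int(\EE,D)$, and let $J \neq D$ lie in $\JJ(D)$. Then $JR$ is a thin ideal of $R$. If $D$ is integrally closed, then moreover every finitely generated ideal of $R$ containing a power of $J$ is invertible.
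\end{proposition}

\begin{proof}
The ideal $JR$ is invertible, and evaluation at a point of $\EE$ shows that it is proper. Let $D_1$ be the integral closure of $D$ in $D[1/J]$, and set
$$A = \{f \in D[1/J]R : f(\EE) \subset D_1\}.$$
This is a subring of $R[1/JR] = D[1/J]R$ containing $R$ and $D_1$, and it equals $R$ if $D$ is integrally closed. Both assertions will therefore follow once we verify the conditions of Lemma \ref{criterion}.

{\it Step 1: $D_1/JD_1$ is finite.} Let $M$ be a finitely generated $D$-module with $D \subset M \subset D_1$. Then $M \subset J^{-k}$ for some $k \geq 1$, so $M/D$ is a finitely generated module over the finite ring $D/J^k$. Over that ring $J/J^{k+1}$ is free of rank one. Hence $JM/J \cong J \otimes_D (M/D) \cong M/D$. Comparing the two sides of
$$[M:JM][JM:J] = [M:D][D:J],$$
we find that $[M:JM] = [D:J]$. As $D_1$ is the directed union of such modules, $[D_1 : JD_1] \leq [D:J]$.

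{\it Step 2: for each prime $\mm \supset J$ of $D_1$ there is a $y \in D[1/J]$ with $\mm + y\mm = D_1$.} By Step 1, $\mm$ is maximal and finitely generated, and it is an associated prime of $D_1/JD_1$. Thus $x\mm \subset JD_1$ for some $x \in D_1 \setminus JD_1$. Choose $y \in xJ^{-1} \setminus D_1$. Then $y \in D[1/J]$ and $y\mm \subset D_1$. Since $y$ is not integral over $D_1$, we have $y\mm \not\subset \mm$, and the claim follows. In particular $\mm$ is invertible.

{\it Step 3: $A$ is integral over $R$.} Let $f \in A$, say $f \in J^{-k}R$. The values of $f$ on $\EE$ lie in $D_1 \cap J^{-k}$, which is a finitely generated $D$-module because $J^{-k}/D$ is finite. They therefore lie in a subring $D_2 \supset D$ of $D_1$ that is finitely generated as a $D$-module. Choose $l$ with $J^lD_2 \subset D$. The finite ring $D_2/J^lD_2$ satisfies an identity $x^a = x^b$ with $a > b$. Hence $f^a - f^b \in R$.

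{\it Step 4: conditions (2) and (3) hold.} Let $\PPP \supset J$ be a prime of $A$. Put $\mm = \PPP \cap D_1$ and $q = |D_1/\mm|$, and take $y$ as in Step 2. For $f \in A$ the polynomial $f^q - f$ maps $\EE$ into $\mm$, so $y(f^q - f) \in A$. Since $1 \in \mm + y\mm$, it follows that
$$f^q - f \in \mm A \quad \text{for all } f \in A.$$
Thus $A/\PPP$ is a finite field, which gives (2). If $f \in \PPP$, then $f^{q-1} - 1$ is a unit of $A_\PPP$, so $f \in \mm A_\PPP$. Therefore $\PPP A_\PPP = \mm A_\PPP$, and this ideal is principal, say generated by $\pi$. By Step 1, $JA_\PPP$ contains a power of $\pi$. Any ideal of $A_\PPP$ containing a power of $\pi$ is generated by a power of $\pi$. Hence a finitely generated ideal of $A$ containing a power of $J$ is locally principal, and so it is invertible.
\end{proof}

In one variable, a Pr\"ufer hypothesis can replace finiteness of the index.

\begin{proposition}\label{pruferthin}
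Let $D$ be a domain such that every ring between $D$ and $K$ has dimension at most one. Let $R$ be a ring between $D[X]$ and $K[X]$ whose integral closure $A$ is a Pr\"ufer domain. If $0 \neq s \in D$ is not a unit of $R$, then $sR$ is thin.
\end{proposition}

\begin{proof}
Each nonzero prime of $D$ is maximal, so it contains $s$ or meets $1+sD$. Hence $(1+sD)^{-1}D[1/s] = K$, and $A \subset K[X] \subset B$. By Lemma \ref{criterion} it remains to show that any prime $\PPP$ of $A$ containing $s$ is maximal. We show that $A/\PPP$ is algebraic over the field $k = D/(\PPP \cap D)$.

Let $\Omega$ be an algebraic closure of $K$. Extend the valuation of $A_\PPP$ to a valuation $w$ of $\Omega(X)$, and denote residues by bars. If some $x \in K \cap A_\PPP$ had residue transcendental over $k$, then the kernel of $D[x] \longrightarrow k[\bar x]$ would be a nonzero nonmaximal prime, contrary to hypothesis. So the residue field of $K$ is algebraic over $k$, and hence so is the residue field $\kappa$ of $\Omega$.

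Let $f \in A \setminus \PPP$. Since $(s,f)A$ is invertible, $\alpha s + \beta f = 1$ for some $\alpha, \beta \in s^{-1}A \cap f^{-1}A$. These elements lie in $K[X] \cap A_\PPP$, and $\bar\beta \bar f = 1$. Suppose that $\bar f$ is transcendental over $k$. By Abhyankar's inequality the value group of $\Omega(X)$ is then torsion over that of $\Omega$. The latter is divisible, so the two are equal. We may thus write $f = cY_1 \cdots Y_d$, where $c \in \Omega$ and the linear polynomials $Y_i \in \Omega[X]$ all have value $0$. Some $Y = Y_i$ has residue transcendental over $\kappa$, and consequently $w(\sum c_jY^j) = \min w(c_j)$ for all $c_j \in \Omega$. Since $\Omega[X] = \Omega[Y]$, both $\bar\beta$ and $\bar f$ lie in the polynomial ring $\kappa[\bar Y]$. Their product is $1$, so $\bar f \in \kappa$, a contradiction.
\end{proof}

\subsection{Patching along a thin ideal}

Throughout this subsection $J$ is a thin ideal of a domain $R$, and $t$ and the topology on $B$ are those of Lemma \ref{cover}.

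\begin{proposition}\label{descend}
Let $m \geq 2$, and let $(a,h) \in \Um_{m+1}(R[1/J])$ be reducible over $R[1/J]$, where $a = (a_1, \ldots, a_m)$. Suppose that the fractional ideal $L = a_1R + \cdots + a_mR + hR$ is invertible. Then the entries of $a + h\lambda$ generate $L$ for some $\lambda \in R^m$.
\end{proposition}

\begin{proof}
We may assume that $h \neq 0$. Choose $\lambda_0 \in R[1/J]^m$ such that $v_0 = a + h\lambda_0$ is unimodular over $R[1/J]$. By Lemma \ref{cover}(a) we have $LR' = uR'$ for some $u$, and $u$ is a unit of $B$ because $LB = B$. The row $(a/u,h/u)$ is unimodular over $R'$, and $\sr(R') = 1$. So there is a $\lambda_1 \in (R')^m$ such that $v_1 = a + h\lambda_1$ satisfies $v_1/u \in \Um_m(R')$.

The rows $v_0$ and $v_1$ are unimodular over $B$ and congruent modulo $hB$. Take $N$ and $b \in B^k$ as in Lemma \ref{transitive}(b), and for $c \in B^k$ define
$$\lambda(c) = \lambda_0 + v_0N(c,h), \quad \text{so that} \quad a + h\lambda(c) = v_0(I + hN(c,h)).$$
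Then $a + h\lambda(b) = v_1$, whence $\lambda(b) = \lambda_1$. The map $c \longmapsto \lambda(c)$ is continuous and $R[1/J]$ is dense in $B$. We can therefore choose $c \in R[1/J]^k$ such that $\lambda = \lambda(c)$ lies in $\lambda_1 + t(R')^m$. The entries of $\lambda$ lie in $R[1/J] \cap R' = R$.

The row $a + h\lambda$ is unimodular over $R[1/J]$, because $I + hN(c,h)$ belongs to $\SL_m(R[1/J])$. Since $h/u \in R'$, the row $(a+h\lambda)/u$ is congruent to $v_1/u$ modulo $tR' \subset \rad(R')$, and so it is unimodular over $R'$. Thus $L$ and the $R$-module generated by the entries of $a + h\lambda$ have the same extensions to $R[1/J]$ and to $R'$. By Lemma \ref{cover}(b) they are equal.
\end{proof}

\begin{proposition}\label{ascend}
If $m \geq 2$ and $\sr(R) \leq m$, then $\sr(R[1/J]) \leq m$.
\end{proposition}

\begin{proof}
Let $(a,h) \in \Um_{m+1}(R[1/J])$. Since $\sr(B) = 1$, Lemma \ref{transitive}(a) yields $\lambda \in B^m$ and $\sigma \in \El_m(B)$ with $(a+h\lambda)\sigma = \varepsilon$. Approximating $\lambda$ and the parameters of the elementary factors of $\sigma$, we obtain instead $\lambda \in R[1/J]^m$ and $\sigma \in \El_m(R[1/J])$ such that
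$$v = (a+h\lambda)\sigma \in \varepsilon + t(R')^m.$$
Then $v \in R^m$ and $v_1 - 1 \in JR' \cap R = J$. So the ideal $I = v_1R + \cdots + v_mR$ is comaximal with every power of $J$.

The row $(v,h)$ is unimodular over $R[1/J]$, say $\sum v_ic_i + hc = 1$. For large $k$, the modules $J^kc_i$ and $J^khc$ lie in $R$. Then $J^k \subset I + J^khc$, and so $I + J^khc = R$. Hence $(v,hx) \in \Um_{m+1}(R)$ for some $x \in R[1/J]$. Choose $\mu \in R^m$ such that $v + hx\mu$ is unimodular. Then
$$a + h(\lambda + x\mu\sigma^{-1}) = (v + hx\mu)\sigma^{-1}$$
is unimodular over $R[1/J]$.
\end{proof}

We regard a projective $R$-module as a submodule of its extension to the quotient field of $R$.

\begin{proposition}\label{modules}
Let $P$ and $Q$ be finitely generated projective $R$-modules. If there is an isomorphism $\varphi: R[1/J]P \longrightarrow R[1/J]Q$ whose determinant maps $\det P$ onto $\det Q$, then $P \cong Q$.
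\end{proposition}

\begin{proof}
Let $r$ be the common rank, which we may assume positive. Choose bases $p_1, \ldots, p_r$ of $R'P$ and $q_1, \ldots, q_r$ of $R'Q$. With respect to these, $\varphi: BP \longrightarrow BQ$ has a matrix whose determinant is a unit of $R'$. After rescaling $q_1$ we may assume that the determinant is $1$. Define $\psi: BP \longrightarrow BQ$ by $\psi(p_i) = q_i$. By Lemma \ref{transitive}(a), $\varphi^{-1}\psi$ is a product of elementary automorphisms $z \longmapsto z + c\,p_j^*(z)p_i$, where $c \in B$, $i \neq j$, and $(p_j^*)$ is the dual basis. (If $r = 1$, the product is empty.)

Let $P^*$ be the dual of $P$. For $x \in BP$ and $\xi, \eta \in BP^*$, consider the map
$$\theta(x,\xi,\eta): z \longmapsto z + \big(\xi(x)\eta(z) - \eta(x)\xi(z)\big)x.$$
The linear form $\xi(x)\eta - \eta(x)\xi$ vanishes at $x$, so this is an automorphism of $BP$ with inverse $\theta(x,\eta,\xi)$. Its matrix depends polynomially on the coordinates of $x$, $\xi$, and $\eta$. If $x \in R[1/J]P$ and $\xi,\eta \in R[1/J]P^*$, it restricts to an automorphism of $R[1/J]P$. The elementary automorphism above is $\theta(p_i,p_i^*,c\,p_j^*)$.

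By Lemma \ref{cover}(c), $R[1/J]P$ is dense in $BP$ and $R[1/J]P^*$ is dense in $BP^*$. Approximating each factor of $\varphi^{-1}\psi$, we find an automorphism $\beta$ of $R[1/J]P$ such that the matrices of $\varphi\beta$ and $\psi$ differ by a matrix with entries in $tR'$. Then $\varphi\beta$ maps $R'P$ onto $R'Q$, and it maps $R[1/J]P$ onto $R[1/J]Q$. By Lemma \ref{cover}(b) it maps $P$ onto $Q$.
\end{proof}

\section{Stable rank and projective modules}

\subsection{Proof of main theorem}

Theorems \ref{thmA} and \ref{thmB} both come from a statement about arbitrary domains.

\begin{theorem}\label{general}
Let $D$ be any domain, let $R = \Int(\EE,D)$, and let $R^\flat = D^\flat R$. Let $P$ and $Q$ be finitely generated projective $R$-modules of rank $r \geq 1$.
\begin{enumerate}
\item[(a)] $\sr(R) = \sr(R^\flat)$.
\item[(b)] $P \cong Q$ if and only if there is an isomorphism $R^\flat P \longrightarrow R^\flat Q$ whose determinant maps $\det P$ onto $\det Q$.
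\item[(c)] If $R^\flat P \cong \det(R^\flat P) \oplus (R^\flat)^{r-1}$, then $P \cong \det P \oplus R^{r-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\JJ(D) = \{D\}$, then $R^\flat = R$ and there is nothing to prove. Otherwise $R^\flat$ is the directed union of the rings $R[1/JR]$ with $D \neq J \in \JJ(D)$, and each $JR$ is thin by Proposition \ref{intthin}.

Let $m \geq 2$. If $\sr(R) \leq m$, then each $R[1/JR]$ has stable rank at most $m$ by Proposition \ref{ascend}, and hence so does $R^\flat$. Conversely, suppose that $\sr(R^\flat) \leq m$. A row in $\Um_{m+1}(R)$ is then reducible over some $R[1/JR]$, and so over $R$, by Proposition \ref{descend} with $L = R$. Both stable ranks are at least $2$ by Lemma \ref{lower}, and (a) follows.

Since $P$ and $Q$ are finitely generated, an isomorphism $R^\flat P \longrightarrow R^\flat Q$ restricts to an isomorphism over some $R[1/JR]$. So Proposition \ref{modules} gives sufficiency in (b), and necessity is clear.

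For (c), take $Q = \det P \oplus R^{r-1}$ and identify $\det Q$ with $\det P$. The determinant of an isomorphism $R^\flat P \longrightarrow R^\flat Q$ is then multiplication by a unit $u$ of $R^\flat$. Compose with the automorphism of $R^\flat Q$ that multiplies the first summand by $u^{-1}$, and apply (b).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
In Theorem \ref{thmA}, every nonzero principal ideal of $D$ has finite index, so $D^\flat = K$ and $R^\flat = K[\XX]$. Statement (a) follows from Theorem \ref{general}(a) and the values of $\sr(K[\XX])$ given in Section 1.2. Finitely generated projective $K[\XX]$-modules are free by the Quillen--Suslin theorem, so (b) follows from Theorem \ref{general}(c).

In Theorem \ref{thmB}, the examples are supplied by Proposition \ref{examples}, and $R^\flat = D^\flat[\XX]$ by Proposition \ref{transform}. Thus (a) and (b) follow from Theorem \ref{general}. If $D$ is Dedekind, then its overring $D^\flat$ is a Dedekind domain or a field. Every finitely generated projective $D^\flat[\XX]$-module is then extended from $D^\flat$ \cite{qui}. If it is nonzero, it is the sum of its determinant and a free module by Steinitz's theorem. Theorem \ref{general}(c) now gives (c).
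\end{proof}

The hypothesis on residue fields in Theorem \ref{thmA}(a) cannot be omitted. For instance, if $D = \QQ[T]$, then $\Int(D) = \QQ[T,X]$ has stable rank $3$.

\subsection{Pr\"ufer domains of polynomials}

By a theorem of Brewer, Katz, and Ullery \cite{bku} (see also \cite{bou}), a Pr\"ufer domain $R$ has the {\it stacked bases property} if and only if, for every $l \times k$ matrix $M$ whose entries generate $R$, the module $MR^k$ contains a rank one direct summand of $R^l$. As in \cite{che}, we verify this by finding a column $u \neq 0$ such that the entries of $u$ and of $Mu$ generate the same fractional ideal.

\begin{theorem}\label{prufer}
Let $D$ and $R$ be as in Proposition \ref{pruferthin}.
\begin{enumerate}
\item[(a)] If $(f,g,h)$ is an invertible ideal of $R$, then it equals $(f + \lambda h, g + \mu h)$ for some $\lambda,\mu \in R$. In particular, $\sr(R) = 2$.
\item[(b)] If $R$ is itself Pr\"ufer, then it has the stacked bases property.
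\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $d$ be a greatest common divisor of $f,g,h$ in $K[X]$. The row $(f/d,g/d,h/d)$ is unimodular and reducible over $K[X]$, and hence over $R[1/s]$ for some nonzero $s \in D$. If $s$ is a unit of $R$, we are done. If not, then $sR$ is thin, and we apply Proposition \ref{descend} to $L = d^{-1}(f,g,h)$. The last assertion follows with Lemma \ref{lower}.

(b) Let $M$ be as above. The Smith normal form over $K[X]$ gives a row $\xi$ and a column $u_0$ with $\xi Mu_0 = 1$. Their entries lie in $R[1/s]$ for some nonzero $s \in D$. If $s$ is a unit of $R$, then $Mu_0$ spans the required summand. Otherwise let $J = sR$, which is thin.

The spectrum of $R'/\rad(R')$ has a finite partition into open sets on each of which some entry of $M$ is a unit. Choosing a suitable standard basis vector on each piece and lifting, we get a column $u_1$ over $R'$ such that $Mu_1$ is unimodular. Put $b = \xi Mu_1 \in B$, and choose $e$ with $s^eu_0 \in s(R')^k$. Since $R'$ is Pr\"ufer, Lemma \ref{cover}(a) shows that $bR' + s^eR'$ is principal, and its generator is a unit of $B$. As $\sr(R') = 1$, there is a $c \in R'$ such that $b + cs^e$ is a unit of $B$. Replacing $u_1$ by $u_1 + cs^eu_0$, which keeps $Mu_1$ unimodular, we may assume that $b$ is a unit of $B$.

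The map $u \longmapsto u + (1 - \xi Mu)u_0$ is a continuous retraction of $B^k$ onto $\{u : \xi Mu = 1\}$, and it preserves the dense subset $R[1/s]^k$. Approximating $u_1/b$, we therefore find $u \in R[1/s]^k$ with $\xi Mu = 1$ and $bu \in u_1 + s(R')^k$. The fractional ideals of $R$ generated by the entries of $u$ and of $Mu$ both extend to $R[1/s]$ over $R[1/s]$, and both extend to $b^{-1}R'$ over $R'$. By Lemma \ref{cover}(b) they are the same invertible ideal $L$. Then $L^{-1}Mu \subset MR^k$. Choose a row $\eta$ with entries in $L^{-1}$ such that $\eta Mu = 1$. The map $z \longmapsto (\eta z)Mu$ is a projection of $R^l$ onto $L^{-1}Mu$.
\end{proof}

If $\Int(D)$ is Pr\"ufer, then $D$ is a field or an almost Dedekind domain \cite[Section VI.1]{cah}, so every ring between $D$ and $K$ has dimension at most one. Theorem \ref{thmC} is therefore a special case of Theorem \ref{prufer}. The latter also applies to every Pr\"ufer domain between $\ZZ[X]$ and $\QQ[X]$. Its first part applies as well to the ring of rational polynomials that map the integer matrices of a given size to integer matrices, since that ring has Pr\"ufer integral closure \cite{lw}.

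\subsection{Application to algebraic $K$-theory}

For a profinite set $Z$ and an abelian group $G$, let $C(Z,G)$ be the group of locally constant maps $Z \longrightarrow G$, and let $\widetilde{C}(Z,G)$ be its quotient by the constant maps. We write $\widehat{D}_\ppp$ for the completion of $D_\ppp$. In degree zero, the following result is closely related to the computation of Picard groups in \cite{ghls}.

\begin{theorem}\label{ktheory}
Let $D$ be a Dedekind domain, not a field, with finite residue fields. For all $i \geq 0$ and $n \geq 1$ one has
$$\KK_i(\Int(D^n)) \cong \KK_i(D) \oplus \bigoplus_\ppp \widetilde{C}\big(\widehat{D}_\ppp^{\,n}, \KK_i(D/\ppp)\big),$$
where $\ppp$ runs over the maximal ideals of $D$ and the first summand is included by the natural map.
\end{theorem}

\begin{proof}
Let $R = \Int(D^n)$. We first check the standard isomorphism
\begin{equation}\label{fiber}
R/\ppp R \cong C(\widehat{D}_\ppp^{\,n}, D/\ppp).
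\end{equation}
Evaluation maps $R$ to the right side, and the kernel is $\ppp R$ because $\ppp$ is invertible. Let $q = |D/\ppp|$, choose $c \in \ppp^{-1} \setminus D$, and put $g = c(X^q - X) \in \Int(D)$. If $x,y \in \widehat{D}_\ppp$ and $x-y$ has valuation $k \geq 1$, then $g(x) - g(y)$ has valuation $k-1$. So the iterates of $g$, applied to the coordinates, separate the points of $\widehat{D}_\ppp^{\,n}$ modulo $\ppp$. A point-separating $D/\ppp$-subalgebra of the right side contains the characteristic function of every open and closed set, by compactness. This proves (\ref{fiber}).

Let $S = D \setminus \{0\}$. For $A = D$ or $A = R$, let $\HH(A)$ be the category of $S$-torsion $A$-modules that have a finite resolution by finitely generated projective modules. The localization theorem \cite[Theorem V.7.1]{wei} gives exact sequences
\begin{equation}\label{loc}
\cdots \to \KK_{i+1}(S^{-1}A) \to \KK_i(\HH(A)) \to \KK_i(A) \to \KK_i(S^{-1}A) \to \cdots,
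\end{equation}
compatible with the flat map $D \longrightarrow R$. That map induces isomorphisms $\KK_i(K) \cong \KK_i(K[\XX])$ on the localized terms \cite[Theorem V.6.3]{wei}. Both sequences end with a surjection onto $\KK_0(S^{-1}A) = \ZZ$.

By Proposition \ref{intthin}, every finitely generated ideal of $R$ meeting $S$ is invertible. Projecting onto the last coordinate and using induction on $k$, we see that every finitely generated module between $sR^k$ and $R^k$, with $s \in S$, is projective. It follows that $\HH(R)$ consists of all finitely presented $S$-torsion modules and is closed under finitely generated submodules. Hence it is an abelian category.

Each object $M$ of $\HH(R)$ has a finite filtration $M \supset \ppp_1M \supset \ppp_1\ppp_2M \supset \cdots \supset 0$ with the $\ppp_j$ maximal ideals of $D$. By d\'evissage \cite[Theorem V.4.1]{wei}, $\HH(R)$ has the same $K$-groups as its subcategory of modules killed by a nonzero radical ideal of $D$. That subcategory is the direct sum over $\ppp$ of the categories of finitely presented $R/\ppp R$-modules. By (\ref{fiber}), $R/\ppp R$ is a directed union of finite products of copies of $D/\ppp$, so its finitely presented modules are projective. As $K$-theory commutes with finite products and directed unions, we obtain
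$$\KK_i(\HH(R)) \cong \bigoplus_\ppp C\big(\widehat{D}_\ppp^{\,n}, \KK_i(D/\ppp)\big).$$
In the same way $\KK_i(\HH(D)) \cong \bigoplus_\ppp \KK_i(D/\ppp)$. The map between these groups is the inclusion of the constant functions, which is split injective. The Mayer--Vietoris sequence of the two sequences (\ref{loc}) therefore breaks into split exact sequences
$$0 \longrightarrow \KK_i(\HH(D)) \longrightarrow \KK_i(D) \oplus \KK_i(\HH(R)) \longrightarrow \KK_i(R) \longrightarrow 0,$$
and the theorem follows.
\end{proof}

Knowing the stable rank, we can pass from $\KK_1$ to matrices of fixed size.

\begin{corollary}
If $D$ is the ring of integers of a number field, then for every $r \geq 3$ one has
$$\SL_r(\Int(D))/\El_r(\Int(D)) \cong \bigoplus_\ppp \widetilde{C}\big(\widehat{D}_\ppp, (D/\ppp)^\times\big).$$
In particular, this group is an infinite torsion group.
\end{corollary}

\begin{proof}
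For a commutative ring $A$ and $r \geq \max(3,\sr(A)+1)$, the map $\SL_r(A)/\El_r(A) \longrightarrow \SK_1(A)$ is an isomorphism \cite{bas,vas1}. By Theorem \ref{thmA} the left side is thus $\SK_1(\Int(D))$. The rings $D$ and $\Int(D)$ have the same units, and $\SK_1(D) = 0$ \cite{bms}. Hence $\SK_1(\Int(D)) \cong \KK_1(\Int(D))/\KK_1(D)$, and Theorem \ref{ktheory} applies.
\end{proof}

For $D = \ZZ$ and $r = 2$, the failure of generation by elementary matrices was shown by Cossu and Zanardo \cite{cos}, using the fact that $\Int(\ZZ)$ is discretely ordered.

\end{document}
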